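\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\ri{\mathrm i}
\def\rb{\mathbb R}
\def\nb{\mathbb N}
\def\zb{\mathbb Z}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\fg{\mathfrak g}

\title{\bf The error term for partitions into\\ Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Li found an asymptotic formula for the number $p_{\kappa,m}(n)$ of partitions of $n$ into terms of the sequence $(\lfloor\ell^\kappa\rfloor)_{\ell\in\nb}$, each used at most $m$ times. We add lower order terms and prove that, for almost every $\kappa>0$, the relative error is then $O(n^{-\theta}(\log n)^{1/2+\eps})$, where $\theta=(2\kappa-\min(1,\kappa))/(2\kappa+2)$. The exponent $\theta$ is best possible for almost every $\kappa$ outside $[1/4,3/4]\cup[4/3,4]$, and the error is $o(n^{-\theta})$ only on a meagre set. A complete asymptotic expansion in powers of $n$ exists for at most countably many $\kappa$. For $\kappa=3/2$ and $\kappa=2/3$ we find an additional term, which comes from cubic Gauss sums.
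\end{abstract}

\section{Introduction and statement of results}\label{sec1}

\subsection{Background}

For $\kappa>0$ and $m\in\nb\cup\{\infty\}$, define $p_{\kappa,m}(n)$ by
\[
G(z)=\sum_{n\ge0}p_{\kappa,m}(n)e^{-nz}=\prod_{\ell\ge1}\sum_{0\le r\le m}e^{-zr\lfloor\ell^\kappa\rfloor},\qquad \Re(z)>0.
\]
The case $\kappa=1$ is that of Hardy and Ramanujan \cite{HR}. For $\kappa\in\nb$, a complete asymptotic expansion of $p_{\kappa,\infty}(n)$ goes back to Wright \cite{Wr}; see also \cite{TWL,OS}. Li and Wu \cite{LW} obtained one for $1/\kappa\in\nb$.

An asymptotic formula for all $\kappa$ and $m$ is due to Zhou and Li \cite{ZL}. They continued the function $\zeta_\kappa(s)=\sum_{\ell\ge1}\lfloor\ell^\kappa\rfloor^{-s}$ slightly past the imaginary axis and applied the method of Roth and Szekeres \cite{RS}. To state their result, put $\alpha=1/\kappa$, let $\chi_m(s)=1-(m+1)^{-s}$ for $m\in\nb$ and $\chi_\infty(s)=1$, and set
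\[
q_h=\frac{\Gamma(\alpha+1)\zeta(\alpha-h+1)\chi_m(\alpha-h)}{(h+1)!},\qquad \beta=\alpha q_0,\qquad t=t_n=\Big(\frac\beta n\Big)^{\frac1{1+\alpha}}.
\]
Let $(a,b)=(\zeta_\kappa'(0),\zeta_\kappa(0))$ if $m=\infty$, and $(a,b)=(\zeta_\kappa(0)\log(m+1),0)$ otherwise. Their main theorem says that, with computable constants $\lambda_h$,
\begin{equation}\label{eqZL}
p_{\kappa,m}(n)\sim\frac{e^a\,t^{1+\alpha/2-b}}{\sqrt{2\pi\beta(1+\alpha)}}\exp\bigg(\sum_{0\le h\le\alpha}\lambda_ht^{h-\alpha}\bigg).
\end{equation}

Suppose that neither $\kappa$ nor $\alpha$ is an integer. The proof of \eqref{eqZL} then saves a small power of $n$. The exponent saved is at most $1/(2\kappa+2)$ for $\kappa>1$, and it is $O(2^{-1/\kappa})$ as $\kappa\to0$. The general theorems of Debruyne and Tenenbaum \cite{DT}, of Bridges, Brindle, Bringmann and Franke \cite{BBBF}, and of Onggarbay and Yeliussizov \cite{OY} take the continuation of the Dirichlet series as a hypothesis, so their accuracy is limited by what is known about $\zeta_\kappa$. The obstacle is the rounding error in $\lfloor\ell^\kappa\rfloor$, which is also singled out by Lipnik, Madritsch and Tichy \cite{LMT}. We know of no earlier lower bound for the error in \eqref{eqZL} caused by this rounding.

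\subsection{Main results}

From now on neither $\kappa$ nor $\alpha$ is an integer. We write
\[
c=\max(\kappa,\alpha),\quad \nu=\max(\kappa,1),\quad \tau=1-\frac1{2\nu},\quad
\theta=\frac{\tau}{1+\alpha}=\begin{cases}\frac{2\kappa-1}{2\kappa+2},&\kappa>1,\\[2pt] \frac{\kappa}{2\kappa+2},&\kappa<1,\end{cases}
\]
so that $t^\tau\asymp n^{-\theta}$. We also write
\[
\cK=(0,\tfrac14)\cup(\tfrac34,\tfrac43)\cup(4,\infty).
\]
Let $e(y)=e^{2\pi\ri y}$ and $\psi(y)=\{y\}-1/2$. In $\pm$ and $\mp$, the upper sign belongs to $\kappa>1$ and the lower sign to $\kappa<1$. Put
\[
Z(s)=\sum_{\ell\ge1}\psi(\pm\ell^c)\ell^{-s}.
\]
``Almost every'' refers to Lebesgue measure, and $\eps>0$ is arbitrary. Implied constants may depend on $\kappa$, $m$ and $\eps$ unless uniformity is stated. We begin with the zeta function.

\begin{proposition}\label{pro1}
\begin{enumerate}[(i)]
\item For $\Re(s)>\alpha$ we have $\zeta_\kappa(s)=R(s)+sZ(\nu s+\nu)$, where $R$ is meromorphic in $\Re(s)>-1$, has polynomial growth in closed vertical strips there, and satisfies $R(0)=-1/2$. Its poles are the points $\alpha-h$, $0\le h\le\lceil\alpha\rceil$. They are simple, with residues $\binom{\alpha}{h+1}$.
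\item For almost every $\kappa>0$, the function $\zeta_\kappa-R$ continues holomorphically to $\Re(s)>-\tau$.
\item For almost every $\kappa\in\cK$, the line $\Re(s)=-\tau$ is a natural boundary of $\zeta_\kappa$.
\end{enumerate}
\end{proposition}

Our main term is
\begin{equation}\label{eqM}
\cM(n)=\frac{e^a\,t^{1+\alpha/2-b}}{\sqrt{2\pi\beta(1+\alpha)}}\exp\bigg(\sum_{0\le h\le\lceil\alpha\rceil}\lambda_ht^{h-\alpha}+\sum_{1\le j<\kappa}\mu_jt^{j\alpha}\bigg),
\end{equation}
where the computable real constants $\lambda_h$ and $\mu_j$ are defined in the proof of Lemma \ref{lemP}. Define the error $\cE(n)$ by
\[
p_{\kappa,m}(n)=\cM(n)e^{\cE(n)}.
\]

\begin{theorem}\label{th1}
Let $m\in\nb\cup\{\infty\}$.
\begin{enumerate}[(i)]
\item For almost every $\kappa>0$ we have $\cE(n)\ll n^{-\theta}(\log n)^{1/2+\eps}$.
\item For every $\kappa$ we have $\cE(n)\ll n^{-\frac{\kappa}{\kappa+1}+\frac{1-\omega}{c+1}}$ with $\omega=(c+2)^{-2}$, and more generally with any $\omega\in(0,1)$ such that
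\begin{equation}\label{eqom}
\sum_{\ell\le N}\psi(\pm\ell^c)\ll N^{1-\omega}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
As $\kappa\to\infty$, the exponent saved in either part tends to $1$, whereas the one in \cite{ZL} tends to $0$. For $\kappa>1$ the first constants are
\[
\lambda_0=(1+\kappa)\beta,\qquad \lambda_1=q_1,\qquad \mu_1=\frac{12b(\alpha+1-b)-(\alpha+2)(2\alpha+1)}{24\beta(\alpha+1)}.
\]
No others occur when $1<\kappa<2$.
\end{remark}

In the other direction we have the following.

\begin{theorem}\label{th2}
Let $m\in\nb\cup\{\infty\}$.
\begin{enumerate}[(i)]
\item For almost every $\kappa\in\cK$,
\[
\liminf_{n\to\infty}n^\theta\cE(n)<0<\limsup_{n\to\infty}n^\theta\cE(n).
\]
\item The set of $\kappa>0$ for which $\cE(n)=o(n^{-\theta})$ is meagre.
\item There are at most countably many $\kappa>0$ for which one can find finitely many real numbers $B,B_i,\gamma_i$ with
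\begin{equation}\label{eqexp}
\log p_{\kappa,m}(n)=B\log n+\sum_iB_in^{\gamma_i}+o\big(n^{-\kappa/(\kappa+1)}\big).
\end{equation}
\end{enumerate}
\end{theorem}

By (iii), expansions like those of \cite{Wr,LW} exist for at most countably many exponents. The first parts of the two theorems give at once the exact order of the error.

\begin{corollary}
For almost every $\kappa\in\cK$ we have $\limsup_{n\to\infty}\log|\cE(n)|/\log n=-\theta$, and no finite sum of further real powers of $n$ in the exponent of \eqref{eqM} reduces the error to $o(n^{-\theta})$.
\end{corollary}

It is natural to ask whether Theorem \ref{th1}(i) holds for every $\kappa$. It does not. Put
\[
\fg_h=\frac1{27h^2}\sum_{r\bmod 27h^2}e\Big(-\frac{4r^3}{27h^2}\Big),\qquad \mathfrak S=\sum_{h\ge1}\frac{\fg_h}{\sqrt h}.
\]

\begin{theorem}\label{th3}
The series $\mathfrak S$ converges absolutely, and $\mathfrak S>0$. If $\kappa\in\{3/2,2/3\}$ and $s_0=3/(4\nu)$, then
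\[
\cE(n)=\mp\frac{\sqrt6\,\mathfrak S}{4\pi\nu}\,\Gamma(s_0)\zeta(s_0)\chi_m(s_0-1)\,t^{1-s_0}+O(n^{-\theta+\eps}).
\]
Thus $|\cE(n)|\asymp n^{-3/10}$ for $\kappa=3/2$, where $\theta=2/5$, and $|\cE(n)|\asymp n^{-1/10}$ for $\kappa=2/3$, where $\theta=1/5$.
\end{theorem}

\begin{remark}
We expect Proposition \ref{pro1}(iii) and Theorem \ref{th2}(i) to hold for almost every $\kappa>0$, but we have not proved this. The restriction to $\cK$ comes only from the fourth moment in Lemma \ref{lem4}. We also do not know whether \eqref{eqexp} holds for any $\kappa$ with $c\notin\nb$.
\end{remark}

In Section \ref{sec2} we prove Theorems \ref{th1} and \ref{th2}, assuming Proposition \ref{pro1}(i) and some estimates for smoothed sums of $\psi(\pm\ell^c)$. Section \ref{sec3} proves these estimates, mainly by averaging over $c$. Averages over the exponent were used for correlation problems by Technau and Yesha \cite{TY} and Shubin \cite{Sh}. Second and fourth moments on short intervals were used for metric lower bounds on Weyl sums by Chen, Kerr, Maynard and Shparlinski \cite{CKMS}. Sections \ref{sec4} and \ref{sec5} contain the proofs of Proposition \ref{pro1} and Theorem \ref{th3}.

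\section{The proofs of Theorems \ref{th1} and \ref{th2}}\label{sec2}

\subsection{The generating function}

Let $f(u)=\log\sum_{0\le r\le m}e^{-ru}$, so that $L(z):=\log G(z)=\sum_\ell f(z\lfloor\ell^\kappa\rfloor)$. Put
\[
g(u)=-f'(u)=\frac1{e^u-1}-\frac{m+1}{e^{(m+1)u}-1},\qquad W(u)=g(u)-\frac{{\bf 1}_{m=\infty}}u,
\]
where the second fraction in $g$ is omitted if $m=\infty$. Then $u^jW^{(j)}(u)\ll_j\min(1,1/u)$ for $u>0$, and the same bounds hold for $w_*(u):=W(u^\nu)$. For a weight $w$ write
\[
S_c(N;w)=\sum_{\ell\ge1}\psi(\pm\ell^c)\,w(\ell/N).
\]
The next proposition is proved in Section \ref{sec3}. Its first part shows that the series $S_c(N;w_*)$ converges, and that $Z(s)$ converges in a neighbourhood of $s=\nu$.

\begin{proposition}\label{proS}
\begin{enumerate}[(i)]
\item The bound \eqref{eqom} holds with $\omega=(c+2)^{-2}$, locally uniformly in $c\notin\nb$.
\item For almost every $\kappa$ we have $S_c(N;w_*)\ll N^{1/2}(\log N)^{1/2+\eps}$.
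\item For almost every $\kappa\in\cK$, the function $N^{-1/2}S_c(N;w_*)$ has a positive upper limit and a negative lower limit.
\item The set of $\kappa$ with $S_c(N;w_*)=o(N^{1/2})$ is meagre.
\end{enumerate}
\end{proposition}

Define
\[
Q_0(z)=a-b\log z+\sum_{0\le h\le\lceil\alpha\rceil}q_hz^{h-\alpha}.
\]

\begin{proposition}\label{proL}
As $x\to0^+$,
\[
L(x)-Q_0(x)=xS_c(x^{-1/\nu};w_*)+O(x^{1-\eps}).
\]
\end{proposition}

\begin{proof}
The Mellin transform of $f$ is $\hat f(s)=\Gamma(s)\zeta(s+1)\chi_m(s)$. By Proposition \ref{pro1}(i),
\[
L(x)=\frac1{2\pi\ri}\int_{\Re(s)=\alpha+1}\hat f(s)\big(R(s)+sZ(\nu s+\nu)\big)x^{-s}\,ds.
\]
Since $s\hat f(s)$ is the Mellin transform of $ug(u)$, the part containing $Z$ equals $x\sum_\ell\psi(\pm\ell^c)g(x\ell^\nu)$.

In the part containing $R$, move the line to $\Re(s)=-1+\eps$. The exponential decay of $\Gamma$ permits this, and the new integral is $O(x^{1-\eps})$. The pole at $\alpha-h$ contributes $q_hx^{h-\alpha}$. Moreover $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$ near $0$, while $R(0)=\zeta_\kappa(0)$ and $R'(0)=\zeta_\kappa'(0)-Z(\nu)$. Hence the pole at $0$ contributes $a-b\log x-{\bf 1}_{m=\infty}Z(\nu)$. The last term changes $g$ into $W$ in the sum above.
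\end{proof}

\subsection{The saddle point}

A \emph{power sum} is a finite sum $\sum_iB_ix^{\gamma_i}$ with real $B_i$ and $\gamma_i$. We call $Q$ \emph{admissible} if $Q-Q_0$ is a power sum, possibly empty, with positive exponents.

\begin{lemma}\label{lemP}
Let $Q$ be admissible. For large $n$, the equation $Q'(x)+n=0$ has a real solution $x_n=t(1+O(t^{\min(1,\alpha)}))$. Put $y_n=x_n^{1+2\alpha/5}$ and
\[
P_Q(n)=\frac1{2\pi}\int_{-y_n}^{y_n}e^{Q(x_n+\ri y)+n(x_n+\ri y)}\,dy.
\]
Both $P_Q(n)$ and the integral of the modulus of the integrand are $\asymp t^{1+\alpha/2}e^{Q(x_n)+nx_n}$. For every $A>0$, the difference $\log P_Q(n)-(1+\alpha/2-b)\log t$ is a power sum in $t$ up to $O(t^A)$. Finally, $P_{Q_0}(n)=\cM(n)(1+O(t))$.
\end{lemma}

\begin{proof}
Write $Q-Q_0=\sum B_iz^{\gamma_i}$ and $z=tv$. Then $Q(z)+nz=a-b\log t+t^{-\alpha}F(v)$, where
\[
F(v)=\beta v+\sum_{0\le h\le\lceil\alpha\rceil}q_ht^hv^{h-\alpha}-bt^\alpha\log v+\sum_iB_it^{\alpha+\gamma_i}v^{\gamma_i}.
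\]
Regard the entries of ${\bf u}=(t,t^\alpha,t^{\alpha+\gamma_1},\dots)$ as independent parameters. At ${\bf u}=0$ we have $F'(1)=0$ and $F''(1)=\beta(1+\alpha)>0$. So $F$ has a critical point $v_{\bf u}=1+O(|{\bf u}|)$ that is analytic in ${\bf u}$. We take $x_n=tv_{\bf u}$.

On the segment of integration, the terms of degree at least three in the Taylor series of $t^{-\alpha}F$ at $v_{\bf u}$ total $O(t^{\alpha/5})$. At the ends of the segment, the quadratic term is negative and of size $t^{-\alpha/5}$. This gives the two order estimates. Expanding the higher terms and integrating against the Gaussian gives, for every $J$,
\begin{align*}
\log P_Q(n)={}&a+\Big(1+\frac\alpha2-b\Big)\log t+t^{-\alpha}F(v_{\bf u})-\frac12\log\big(2\pi F''(v_{\bf u})\big)\\
&+\sum_{1\le j<J}C_j({\bf u})t^{j\alpha}+O(t^{J\alpha}).
\end{align*}
Here $C_j$ is a polynomial in $1/F''(v_{\bf u})$ and the higher derivatives of $F$ at $v_{\bf u}$, so it is analytic in ${\bf u}$. Taylor expansion in ${\bf u}$ produces the power sum.

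If $Q=Q_0$, the monomials that occur are $t^{h+j\alpha}$ with $h\ge0$ and $j\ge-1$. Let $\lambda_h$ be the coefficient belonging to $(h,-1)$, and for $j\ge1$ let $\mu_j$ be the one belonging to $(0,j)$. The coefficient belonging to $(0,0)$ is $a-\frac12\log(2\pi\beta(1+\alpha))$, because $\log v$ vanishes at $v=1$. Every monomial not retained in \eqref{eqM} is $O(t)$.
\end{proof}

\begin{proposition}\label{proT}
Let $Q$ be admissible, $\Delta=L-Q$ and $\eta=\min(1,\alpha)/3$. Suppose that $\Delta(x)\ll x^\sigma$ as $x\to0^+$, where $\sigma>0$. Then, uniformly for $t_{n+1}\le x\le t_n$,
\[
\log p_{\kappa,m}(n)=\log P_Q(n)+\Delta(x)+O(t^{\sigma+\eta}).
\]
\end{proposition}

\begin{proof}
In the disc $|z-t|\le t/2$ we have trivially $\Delta(z)\ll t^{-\alpha}$. On its real diameter we have $\Delta\ll t^\sigma$. In either half disc, the harmonic measure of the arc at $z$ is $O(|z-t|/t)$. The two-constants theorem therefore gives $\Delta(z)\ll t^\sigma$ for $|z-t|\le t/\log(1/t)$. By Cauchy's estimate, $\Delta'(z)\ll t^{\sigma-1}\log(1/t)$ in the disc of half that radius. Since $t_n-t_{n+1}\ll t^{2+\alpha}$, it follows that
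\[
\Delta(x_n+\ri y)=\Delta(x)+O(t^{\sigma+\eta})\qquad(|y|\le y_n).
\]
Hence, in the formula
\[
p_{\kappa,m}(n)=\frac1{2\pi}\int_{-\pi}^{\pi}G(x_n+\ri y)e^{n(x_n+\ri y)}\,dy,
\]
the range $|y|\le y_n$ contributes $P_Q(n)e^{\Delta(x)}(1+O(t^{\sigma+\eta}))$.

It remains to show that $|G(x_n+\ri y)|\ll_At^AG(x_n)$ for every $A$ when $y_n\le|y|\le\pi$. For $1/e\le q<1$, the square of $|\sum_{r=0}^mq^re^{\ri r\varphi}|/\sum_{r=0}^mq^r$ is at most $1-2q(m+1)^{-2}(1-\cos\varphi)$ if $m\in\nb$, and at most $(1+2q(1-\cos\varphi))^{-1}$ if $m=\infty$. So, with $H=\lfloor x_n^{-\alpha}\rfloor$ and some $C>0$,
\[
\frac{|G(x_n+\ri y)|}{G(x_n)}\le e^{-C\Sigma},\qquad \Sigma=\sum_{\ell\le H}\Big\|\lfloor\ell^\kappa\rfloor\frac y{2\pi}\Big\|^2,
\]
where $\|\cdot\|$ is the distance to the nearest integer. If $|y|\le\pi/\lfloor H^\kappa\rfloor$, then $\Sigma\gg y_n^2H^{2\kappa+1}\gg t^{-\alpha/5}$. For the other $y$ we use the result of Zhou and Li \cite[Section 3]{ZL} that $\Sigma/\log H\to\infty$ as $H\to\infty$, uniformly for $\pi/\lfloor H^\kappa\rfloor\le|y|\le\pi$. This is their condition (II).
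\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} and of Theorem \ref{th2}(i), (ii)]
Let $\Delta_0=L-Q_0$. If $\Delta_0(x)\ll x^\sigma$ with $\sigma>0$, then the last two results give
\begin{equation}\label{eqED}
\cE(n)=\Delta_0(x)+O(t^{\sigma+\eta}+t)\qquad(t_{n+1}\le x\le t_n).
\end{equation}
Under \eqref{eqom}, partial summation gives $S_c(N;w_*)\ll N^{1-\omega}$. By Proposition \ref{proL} we may take $\sigma=1-(1-\omega)/\nu$. Together with Proposition \ref{proS}(i), this proves Theorem \ref{th1}(ii).

With $N=x^{-1/\nu}$, Proposition \ref{proL} also gives
\[
x^{-\tau}\Delta_0(x)=N^{-1/2}S_c(N;w_*)+o(1).
\]
For almost every $\kappa$, Proposition \ref{proS}(ii) allows $\sigma=\tau-\eta/2$, so that $\cE(n)=\Delta_0(x)+o(t^\tau)$. Theorems \ref{th1}(i) and \ref{th2}(i) now follow from Proposition \ref{proS}(ii) and (iii).

Finally, let $\kappa$ be any exponent with $\cE(n)=o(t^\tau)$. By \eqref{eqED}, a bound $\Delta_0(x)\ll x^\sigma$ improves to $\Delta_0(x)=O(x^{\sigma+\eta})+o(x^\tau)$. After finitely many steps we reach $\Delta_0(x)=o(x^\tau)$. So Theorem \ref{th2}(ii) follows from Proposition \ref{proS}(iv).
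\end{proof}

\subsection{The proof of Theorem \ref{th2}(iii)}

Suppose that \eqref{eqexp} holds. We first show that
\begin{equation}\label{eqLQ}
L(x)=Q(x)+o(x)\quad\text{for some admissible }Q.
\end{equation}
Let $Q$ be admissible with $\Delta=L-Q\ll x^\sigma$, where $0<\sigma\le1$. We may start with $Q_0$. By \eqref{eqexp}, Lemma \ref{lemP} and Proposition \ref{proT},
\[
\Delta(x)=B'\log t+V(t)+O(t^{\sigma+\eta})+o(t)\qquad(t_{n+1}\le x\le t_n)
\]
for a constant $B'$ and a power sum $V$. As $\Delta(x)\to0$, we have $B'=0$ and the exponents of $V$ are positive. Hence $V(t)-V(x)\ll1/n=o(x)$, and $L-(Q+V)=O(x^{\sigma+\eta})+o(x)$. Finitely many repetitions give \eqref{eqLQ}.

Now fix $m$. For $B\in\nb$, a number $\eps_B>0$ will be chosen below. For $k\in\nb$, let $\mathcal C(B,k)$ be the set of $\kappa$ for which
\[
|L(x)-Q(x)|\le\eps_Bx\qquad(0<x\le1/k)
\]
for some $Q$ that is a multiple of $\log x$ plus a power sum with at most $B$ exponents, all in $[-B,B]$. These sets cover all $\kappa$ satisfying \eqref{eqLQ}. We show that each point of $\mathcal C(B,k)$ is isolated from the right, which makes the set countable.

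Let $\kappa<\kappa'$ belong to $\mathcal C(B,k)$. The difference of the two functions $L$ is
\[
D(x)=x\int_0^\infty\mathcal N(u)g(xu)\,du,\qquad \mathcal N(u)=\#\{\ell:\lfloor\ell^\kappa\rfloor\le u<\lfloor\ell^{\kappa'}\rfloor\}.
\]
Let $X$ be the least $u$ with $\mathcal N(u)>0$. Then $\mathcal N\ge1$ on $[X,X+1)$. Since the floor function is right-continuous, $X\to\infty$ as $\kappa'\downarrow\kappa$. Take $K\ge1$ and $x=K/X$, and suppose that $2^{2B+2}x\le1/k$. As $g(u)\asymp e^{-u}$ for $u\ge1$, we have, with absolute constants,
\[
D(x)\gg xe^{-K},\qquad 0\le D(2^jx)\ll e^{-K}D(x)\quad(j\ge1).
\]
Let $\mathsf T$ be the operator $\mathsf TF(x)=F(2x)$, and form $(1-\mathsf T)^2\prod_\gamma(1-2^{-\gamma}\mathsf T)$, where $\gamma$ runs over the exponents of the two functions $Q$. This operator annihilates both of them. As a polynomial in $\mathsf T$, it has degree at most $2B+2$, constant term $1$, and coefficients bounded in terms of $B$. Applying it to $D$ gives
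\[
D(x)\le C_B\big(e^{-K}D(x)+\eps_Bx\big),
\]
where $C_B$ depends only on $B$. Choose $K$ with $C_Be^{-K}\le1/2$. Then $e^{-K}\ll C_B\eps_B$, which is false if $\eps_B$ is small enough in terms of $B$. Thus $X\le2^{2B+2}Kk$, and $\kappa'$ cannot be arbitrarily close to $\kappa$.\qed

\section{The proof of Proposition \ref{proS}}\label{sec3}

\subsection{A bound for every exponent}

We use Vaaler's approximation \cite{Va}, \cite[Theorem A.6]{GK}. For each $H\ge1$ there are coefficients $d_h=-1/(2\pi\ri h)+O(1/H)$ and $d_h^*\ll1/H$ such that
\begin{equation}\label{eqVa}
\bigg|\psi(y)-\sum_{1\le|h|\le H}d_he(hy)\bigg|\le\sum_{|h|\le H}d_h^*e(hy)\qquad(y\in\rb).
\end{equation}
We also use a theorem of Heath-Brown \cite[Theorem 1]{HB}. If $k\ge3$, $K=k(k-1)$, and the real function $F\in C^k$ satisfies $|F^{(k)}|\asymp\lambda$ on an interval of length at most $X$, then the sum of $e(F(\ell))$ over that interval is
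\[
\ll X^{1+\eps}\big(\lambda^{1/K}+X^{-1/K}+X^{-2/K}\lambda^{-2/(kK)}\big).
\]
Apply this on a subinterval of $(X,2X]$ with $F(u)=hu^c$, $k=\lceil c\rceil+1$ and $1\le h\le H=X^{1/(K+1)}$. Here $\lambda=hX^{c-k}\le H/X$. By \eqref{eqVa}, the sum of $\psi(\pm\ell^c)$ over the subinterval is
\[
\ll X^{1+2\eps}\big(X^{-1/(K+1)}+X^{-2c/(kK)}\big).
\]
Both $K+1$ and $kK/(2c)$ are at most $k^2<(c+2)^2$. Summing over dyadic $X$ proves Proposition \ref{proS}(i).

\subsection{Mean values over the exponent}

Fix the sign $\pm$ and a compact interval $I\subset(1,\infty)$, and let $c$ vary in $I$. In this subsection the weights $w,\tilde w$ are smooth, are supported in a fixed compact interval in $(0,\infty)$, and have bounded $C^2$ norms. Implied constants depend only on these data. Let $N$ be large, and put
\[
U_h(w)=\sum_\ell w(\ell/N)e(h\ell^c),\qquad \cL=\log N.
\]
Let $J\subset I$ be any interval of length $|J|\asymp1/\cL$. Fix $c_0\in J$ and put $T=N^{c_0}$, so that $N^c\asymp T$ on $J$. Note that $T/N$ exceeds a fixed positive power of $N$. We write $\langle F\rangle=|J|^{-1}\int_JF\,dc$. The \emph{size} of a function on $J$ is the sum of its supremum norm and its total variation.

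We begin with a variant of van der Corput's lemmas.

\begin{lemma}\label{lemI}
Let $F\in C^2(J)$ be real, let $\phi\in C^1(J)$ have size $O(1)$, and put $\mathcal I=\int_J\phi\,e(F)\,dc$.
\begin{enumerate}[(a)]
\item If $F'$ is monotone and $|F'|\ge\Lambda$, then $\mathcal I\ll1/\Lambda$.
\item Suppose that $F'=A-B$, where $A,B\in C^1(J)$ are positive and monotone and one of them is at least $\Lambda$ throughout $J$. Suppose also that $\xi=\log(A/B)$ is monotone. If $|\xi|\ge\delta$ with $0<\delta\le1$, then $\mathcal I\ll1/(\delta\Lambda)$. If $|\xi'|\ge D$ with $0<D\le\Lambda$, then $\mathcal I\ll(D\Lambda)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts bounds $\mathcal I$ by a constant times the size of $1/F'$. This gives (a). In (b) we may assume that $B\ge\Lambda$. Then $1/F'=B^{-1}(e^\xi-1)^{-1}$ is a product of two monotone functions, which gives the first bound. For the second, remove the interval on which $|\xi|<\delta=(D/\Lambda)^{1/2}$. Its length is at most $2\delta/D$, and the first bound applies on the rest.
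\end{proof}

Let $H\ge1$ and let $h\asymp H$ be a positive integer. We use two representations of the form
\begin{equation}\label{eqrep}
U_h(w)=\sum_\rho\phi_\rho(c)\,e\big(h\Theta(c,\rho)\big)+O(1).
\end{equation}
\begin{enumerate}[(A)]
\item Here $\rho\in\nb$, $X=\rho$, $\Theta=X^c$ and $\phi_\rho=w(X/N)$. We put $M=N$.
\item Here $\rho\in h^{-1}\nb$, $X=(\rho/c)^{1/(c-1)}$, $\Theta=X^c-\rho X$ and
\[
\phi_\rho=e(1/8)\big(hc(c-1)X^{c-2}\big)^{-1/2}w(X/N).
\]
We put $M=HT/N$.
\end{enumerate}
The first is the definition. The second is van der Corput's transformation, and we verify its error term. By Poisson summation,
\[
U_h(w)=N\sum_{r\in\zb}\int w(u)e(\lambda u^c-rNu)\,du,\qquad\lambda=hN^c.
\]
For $O(\lambda/N)$ values of $r$, the phase is stationary in a fixed neighbourhood of the supporting interval. For these, the stationary phase formula \cite[Theorem 7.7.5]{Ho} gives the term with $\rho=r/h$, with an error $O(N/\lambda)$. For the other $r$, two integrations by parts give $O(N(\lambda+|r|N)^{-2})$. The errors add up to $O(1)$.

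Put $v=\log\rho$. In both representations, the relevant values of $v$ are $\gg1/M$ apart. They lie in an interval of bounded length on which $v\asymp\cL$ and $X\asymp N$ for all $c\in J$. Since $\partial_c\log X\ll\cL$, each $\phi_\rho$ has size $O((N/M)^{1/2})$. In both cases
\[
\Phi:=\partial_c\Theta=X^c\log X.
\]
Let $\gamma(c)=c$ in case (A), and $\gamma(c)=c/(c-1)$ in case (B), so that $|\gamma'|\asymp1$. In the two cases, $\log\Phi$ equals
\[
\gamma v+\log v\qquad\text{and}\qquad\gamma\cdot(v-\log c)+\log(v-\log c)-\log(c-1),
\]
respectively. Differentiation shows that both $\Psi=\Phi$ and $\Psi=\partial_v\Phi$ satisfy
\begin{equation}\label{eqPhi}
\begin{gathered}
\Psi\asymp T\cL,\qquad \partial_v\log\Psi=\gamma+o(1),\\
\partial_c\log\Psi=\gamma'v+O(1),\qquad \partial_c\partial_v\log\Psi=\gamma'+o(1).
\end{gathered}
\end{equation}
In particular, they are monotone in $c$, in a direction that does not depend on $v$.

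\begin{lemma}\label{lem2}
Let $1\le H\le N$, and let $h\ne h'$ be positive integers with $h,h'\asymp H$. Then, uniformly,
\[
\big\langle U_h(w)\overline{U_h(\tilde w)}\big\rangle=N\int w\overline{\tilde w}+o(N),\qquad
\big\langle U_h(w)\overline{U_{h'}(\tilde w)}\big\rangle\ll N\delta_H,
\]
where $\delta_H=\min(HT/N^2,N^2/(HT))^{1/2}$.
\end{lemma}

\begin{proof}
For $\ell\ne\ell'$, the derivative of $h(\ell^c-\ell'^c)$ is monotone and has modulus $\gg|\ell-\ell'|T\cL/N$. By Lemma \ref{lemI}(a), such pairs contribute $O(N^2\cL/T)=o(N)$ to the first mean. The diagonal gives the main term.

For the second mean, use the representation with the smaller $M$. Then $\delta_H=M(HT)^{-1/2}\ge1/T$. The error in \eqref{eqrep} occurs only in case (B), where $\delta_H\ge N^{-1/2}$. By the first assertion it contributes $O(N^{1/2})$, which is acceptable. In view of the size of $\phi_\rho$, it suffices to prove
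\begin{equation}\label{eqgoal}
\sum_{\rho,\rho'}|\mathcal I(\rho,\rho')|\ll M\delta_H/\cL,
\end{equation}
where $\mathcal I(\rho,\rho')$ is an integral as in Lemma \ref{lemI}(b), with $A=h\Phi(c,\rho)$, $B=h'\Phi(c,\rho')$ and $\Lambda\asymp HT\cL$. By \eqref{eqPhi}, $|\xi'|\asymp|v-v'|$.

There are $O(M)$ pairs with $\rho=\rho'$. For them $|\xi|=|\log(h/h')|\gg1/H$, so they contribute $O(M/(T\cL))$. The pairs for which $|\xi|\ge1/\cL$ throughout $J$ contribute $O(M^2/(HT))$. Both amounts are acceptable in \eqref{eqgoal}.

For the remaining pairs, $\rho\ne\rho'$ and $\xi(c_0)\ll1/\cL$. Given $\rho$, this confines $v'$ to an interval of length $O(1/\cL)$, by \eqref{eqPhi}. Hence there are $O(M/\cL)$ choices of $\rho'$. The distance $|v-v'|$ is $\gg1/M$ in case (A). In case (B) it is $\gg1/(HM)$, and there $M/H=T/N\gg\cL$. So in both cases the two values of $v'$ nearest to $v$ satisfy $|v-v'|^{-1/2}\ll M\cL^{-1/2}$. Therefore
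\[
\sum_{\rho'}|v-v'|^{-1/2}\ll M\cL^{-1/2}+\sum_{1\le j\ll M/\cL}(M/j)^{1/2}\ll M\cL^{-1/2}.
\]
By the last bound of Lemma \ref{lemI}, these pairs contribute $\ll M^2(\cL\Lambda)^{-1/2}\ll M\delta_H/\cL$.
\end{proof}

\begin{lemma}\label{lem3}
We have $\langle|S_c(N;w)|^2\rangle\ll N$ and $\langle S_c(N;w)\rangle\ll1$. If $2\notin I$, then
\[
\big\langle S_c(N;w)\overline{U_1(\tilde w)}\big\rangle=\mp\frac N{2\pi\ri}\int w\overline{\tilde w}+o(N).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eqVa} with $H=N$, and majorize $|w|$ by a fixed smooth weight $w^+$. This bounds $|S_c(N;w)|$ by $O(1)$ plus the moduli of two linear combinations, one of the $U_h(w)$ and one of the $U_h(w^+)$, with $1\le|h|\le N$ and coefficients $O(1/|h|)$. Negative $h$ are reduced to positive $h$ by conjugation. By Lemma \ref{lem2}, a block $H\le h<2H$ has mean square $O(N(H^{-1}+\delta_H))$. The sum of $H^{-1/2}+\delta_H^{1/2}$ over the powers $H$ of two is bounded. Minkowski's inequality now gives the first assertion.

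The series $-\sum_{h\ne0}e(hy)/(2\pi\ri h)$ converges boundedly to $\psi(y)$ for $y\notin\zb$, so it may be integrated termwise. Lemma \ref{lemI}(a) gives $\langle U_h(w)\rangle\ll N/(|h|T)$, and the second assertion follows.

For the third, the term $h=1$ gives the main term. Let $h_0$ be a large constant. If $h<0$ or $h>h_0$, the derivative of $h\ell^c-\ell'^c$ is monotone and has modulus $\gg|h|T\cL$. These $h$ contribute $O(N^2/T)$ in all. Each $h$ with $2\le h\le h_0$ contributes $O(N\delta_1)$ by Lemma \ref{lem2}, and $\delta_1=N^{-|c_0-2|/2}=o(1)$.
\end{proof}

\begin{lemma}\label{lem4}
If $I\subset(1,4/3)\cup(4,\infty)$, then $\langle|U_1(w)|^4\rangle\ll N^2$.
\end{lemma}

\begin{proof}
Use (A) if $I\subset(4,\infty)$, and (B) otherwise. In both cases $M^2\cL\ll T^{1/2}$. Expand the fourth power of the sum in \eqref{eqrep}. We obtain phases $F$ with
\[
F'=\Phi(v_1)+\Phi(v_2)-\Phi(v_3)-\Phi(v_4),
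\]
where $\Phi$ is written as a function of $v$. We may assume that $v_1\le v_2$ and $v_3\le v_4$. Put $D=\max(|v_1-v_3|,|v_2-v_4|)$. We claim that $\mathcal I\ll D^{-1}T^{-1/2}$ when $D>0$.

If $v_1-v_3$ and $v_2-v_4$ do not have opposite signs, then $F'$ is monotone and $|F'|\gg DT\cL$, by \eqref{eqPhi}. So Lemma \ref{lemI}(a) applies. Otherwise we may assume that $v_1<v_3\le v_4<v_2$. Then $F'=A-B$ with
\[
A=\int_{v_4}^{v_2}\partial_v\Phi\,dv,\qquad B=\int_{v_1}^{v_3}\partial_v\Phi\,dv.
\]
Both are monotone in $c$, and one of them is $\gg DT\cL$. The quotients $A'/A$ and $B'/B$ are averages of $\partial_c\log\partial_v\Phi$ over the two intervals, with densities comparable to the uniform ones. By \eqref{eqPhi}, this function is monotone in $v$, with derivative of modulus $\asymp1$. The intervals do not overlap, and one of them has length $D$. Hence $|A'/A-B'/B|\gg D$, and Lemma \ref{lemI}(b) proves the claim.

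There are $O(M^2)$ quadruples with $D=0$. For fixed $(v_1,v_2)$, there are $O((uM)^2)$ pairs $(v_3,v_4)$ with $0<D\le u$, so the sum of $1/D$ over these pairs is $O(M^2)$. Therefore
\[
\langle|U_1(w)|^4\rangle\ll1+(N/M)^2\big(M^2+\cL M^4T^{-1/2}\big)\ll N^2.\qedhere
\]
\end{proof}

Dividing $I$ into intervals $J$, we see that Lemmas \ref{lem3} and \ref{lem4} and the first assertion of Lemma \ref{lem2} also hold for means over any fixed subinterval of $I$.

\subsection{The upper bound}

Fix a smooth $\varpi\ge0$, supported in $[1/2,2]$, with $\sum_{k\in\zb}\varpi(u/2^k)=1$ for $u>0$. For $k\ge0$ put
\[
\cA_k(c)=2^{-k/2}\sum_{r\in\zb}(1+|r|)^{-4}\big|S_c\big(2^k;\varpi(u)e(ru/4)\big)\big|.
\]
The $r$th weight has $C^2$ norm $O((1+|r|)^2)$, so Lemma \ref{lem3} gives $\|\cA_k\|_{L^2(I)}\ll1$. Thus $\sum_k\cA_k^2(k+1)^{-1-2\eps}$ is integrable, and
\begin{equation}\label{eqA}
\cA_k(c)\ll_{c,\eps}(k+1)^{1/2+\eps}\quad\text{for almost every }c>1.
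\end{equation}
Let $w$ be any smooth function on $(0,\infty)$. Multiply it by a fixed cutoff that equals $1$ on $[1/2,2]$ and is supported in $[1/4,4]$, and expand the product in a Fourier series of period $4$. This gives, with an absolute constant,
\begin{equation}\label{eqloc}
|S_c(2^k;\varpi w)|\ll2^{k/2}\cA_k(c)\,\|w\|_{C^4[1/4,4]}.
\end{equation}

Let $\cW$ be the class of smooth $w$ with $u^jw^{(j)}(u)\ll u^{-1/2}(1+|\log u|)^{-3}$ for $0\le j\le4$. It contains $w_*$. For $w\in\cW$ we interpret $S_c(N;w)$ as
\[
\sum_{k\ge0}\sum_\ell\psi(\pm\ell^c)\varpi(\ell/2^k)w(\ell/N).
\]
By partial summation, this agrees with the ordinary sum whenever the latter converges. By \eqref{eqloc},
\begin{equation}\label{eqglob}
N^{-1/2}|S_c(N;w)|\ll\sum_{k\ge0}\frac{\cA_k(c)}{(1+|k-\log_2N|)^3}.
\end{equation}
Together with \eqref{eqA}, this proves Proposition \ref{proS}(ii).

\subsection{The lower bounds}

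\begin{lemma}\label{lem5}
Suppose that $I$ contains no integer. Let $w_c\in\cW$ uniformly for $c\in I$, with $\partial_u^jw_c(u)$ continuous in $(c,u)$ for $j\le4$, and suppose that no $w_c$ vanishes identically. Put $Y_k(c)=2^{-k/2}S_c(2^k;w_c)$.
\begin{enumerate}[(a)]
\item If $I\subset(1,4/3)\cup(4,\infty)$, then $Y_k(c)\not\to0$ for almost every $c\in I$. If in addition the $w_c$ are real, then $\liminf Y_k<0<\limsup Y_k$ almost everywhere.
\item If all $Y_k$ are defined and continuous outside a countable set, then the set of $c\in I$ with $Y_k(c)\to0$ is meagre.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are local in $c$. We may therefore assume that there is a smooth, compactly supported $\tilde w$ for which $C(c)=\mp(2\pi\ri)^{-1}\int w_c\overline{\tilde w}$ has real part at least $1$ on $I$. Let $\tilde Y_k=2^{-k/2}U_1(\tilde w)$, formed with $N=2^k$. By \eqref{eqglob} and Lemma \ref{lem2}, the sequences $Y_k$ and $\tilde Y_k$ are bounded in $L^2(I)$. We claim that, for every interval $E\subset I$,
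\begin{equation}\label{eqweak}
\int_EY_k\,dc\to0,\qquad\int_EY_k\overline{\tilde Y_k}\,dc\to\int_EC(c)\,dc.
\end{equation}
For a compactly supported weight that does not depend on $c$, this is Lemma \ref{lem3}. In general, first multiply $w_c$ by $\sum_{|j|\le j_0}\varpi(u/2^j)$. By \eqref{eqloc}, this changes $Y_k$ by $O(j_0^{-2})$ in $L^2(I)$. Then approximate the truncated family in $C^4$ by a step function of $c$. By \eqref{eqloc} again, the change in $L^2(I)$ can be made arbitrarily small, uniformly in $k$. The changes in $C(c)$ are small as well, and \eqref{eqweak} follows.

(a) By Lemma \ref{lem4}, $\tilde Y_k$ is bounded in $L^4(I)$, so $Y_k\overline{\tilde Y_k}$ is bounded in $L^{4/3}(I)$. Hence \eqref{eqweak} extends to all measurable $E\subset I$. H\"older's inequality gives
\[
\bigg|\int_EY_k\overline{\tilde Y_k}\bigg|\le\bigg(\int_E|Y_k|\bigg)^{1/2}\|Y_k\|_2^{1/2}\|\tilde Y_k\|_4.
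\]
Thus $\liminf\int_E|Y_k|>0$ whenever $E$ has positive measure. The $Y_k$ are uniformly integrable, so they cannot tend to $0$ throughout such a set. If they are real, then $\int_EY_k\to0$ shows that the same conclusions hold for their positive and negative parts.

(b) Let $I^*$ be $I$ with the countable set removed, and let $\delta=(2\|\tilde w\|_2)^{-1}$. For each $k_0$, the set
\[
\{c\in I^*:|Y_k(c)|\le\delta\text{ for all }k\ge k_0\}
\]
is closed in $I^*$. If it were dense in an interval $E$, it would contain almost all of $E$. Since $\int_E|\tilde Y_k|^2\to|E|\,\|\tilde w\|_2^2$, we would get $\limsup|\int_EY_k\overline{\tilde Y_k}|\le|E|/2$, contrary to \eqref{eqweak}. So all these sets are nowhere dense.
\end{proof}

Apply the lemma with $w_c=w_*$. Part (a) gives Proposition \ref{proS}(iii). By Proposition \ref{proS}(i), the series $S_c(2^k;w_*)$ converges uniformly on $I$. It is therefore continuous at every $c$ for which no $\ell^c$ with $\ell\ge2$ is an integer. So part (b) gives Proposition \ref{proS}(iv).

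\section{The proof of Proposition \ref{pro1}}\label{sec4}

\subsection{The decomposition of $\zeta_\kappa(s)$}

Let $\sigma=\Re(s)$ lie in a bounded interval. For $y\ge1$, Taylor's theorem gives
\[
\lfloor y\rfloor^{-s}=y^{-s}+s\big(\tfrac12+\psi(y)\big)y^{-s-1}+O\big(|s|(1+|s|)y^{-\sigma-2}\big).
\]
For $\kappa>1$, summation over $y=\ell^\kappa$ gives the decomposition in (i), with
\[
R(s)=\zeta(\kappa s)+\frac s2\zeta(\kappa s+\kappa)+sR_1(s).
\]
Here $R_1$ is holomorphic and of polynomial growth for $\sigma>-1$.

For $\kappa<1$, exactly $\lceil\ell^\alpha\rceil-1=\ell^\alpha-\frac12+\psi(-\ell^\alpha)$ terms of the sequence are smaller than $\ell$. As in \cite[Section 4]{ZL}, partial summation gives
\[
\zeta_\kappa(s)=\sum_{\ell\ge2}\big((\ell-1)^{-s}-\ell^{-s}\big)\big(\ell^\alpha-\tfrac12+\psi(-\ell^\alpha)\big).
\]
The middle term telescopes to $-1/2$. For the other two we use
\[
(\ell-1)^{-s}-\ell^{-s}=\sum_{1\le j\le k}\binom{s+j-1}{j}\ell^{-s-j}+O\big(|s|(1+|s|)^k\ell^{-\sigma-k-1}\big),
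\]
with $k=\lceil\alpha\rceil+1$ and $k=1$, respectively. This gives the decomposition with
\[
R(s)=-\frac12+\sum_{1\le j\le\lceil\alpha\rceil+1}\binom{s+j-1}{j}\zeta(s+j-\alpha)+sR_2(s),
\]
where $R_2$ has the same properties as $R_1$. The poles, the residues and the value $R(0)$ can be read from the two formulas. This proves (i).

\subsection{The continuation and the natural boundary}

Let $c$ satisfy \eqref{eqA}, and write
\[
Z(s)=\sum_{k\ge0}\sum_\ell\psi(\pm\ell^c)\varpi(\ell/2^k)\ell^{-s}.
\]
By \eqref{eqloc}, the $k$th term is $O(2^{k(1/2-\sigma)}\cA_k(c))$, locally uniformly in $s$. Hence $Z$ continues holomorphically to $\sigma>1/2$. This proves (ii).

For each interval with rational endpoints, fix a nonzero smooth function $\varphi$ supported in it, and put $w(u)=\int\varphi(y)u^{-1/2-\ri y}\,dy$. This is a nonzero element of $\cW$. For $\sigma>1/2$,
\[
\int\varphi(y)Z(\sigma+\ri y)N^{\ri y}\,dy=N^{-1/2}\sum_{k\ge0}\sum_\ell\psi(\pm\ell^c)\varpi(\ell/2^k)\ell^{1/2-\sigma}w(\ell/N).
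\]
Suppose that $Z$ continues meromorphically across some point of the line $\sigma=1/2$. Then it is holomorphic near a closed segment of that line with rational ordinates at its ends. Take the corresponding $\varphi$ and let $\sigma\downarrow1/2$. The series on the right is dominated by the one in \eqref{eqglob}, so
\[
N^{-1/2}S_c(N;w)=\int\varphi(y)Z(\tfrac12+\ri y)N^{\ri y}\,dy.
\]
By the Riemann--Lebesgue lemma, this tends to $0$ as $N\to\infty$. By Lemma \ref{lem5}(a), that happens only for a null set of $c\in(1,4/3)\cup(4,\infty)$. There are countably many $\varphi$, so (iii) follows.

\section{The proof of Theorem \ref{th3}}\label{sec5}

Now $c=3/2$. In this case van der Corput's transformation produces a cubic polynomial with rational coefficients. This is a classical source of exponential sums of size $N^{3/4}$; see \cite[Chapter 3]{Mo}.

\subsection{The series $\mathfrak S$}

For $(d,q)=1$ put $\fg(d/q)=q^{-1}\sum_{r\bmod q}e(dr^3/q)$, which is real. We use the following standard facts \cite[Chapters 2 and 4]{Vau}. The sum $\fg(d/q)$ is a product of such sums over the prime powers $p^k$ exactly dividing $q$. For $p\nmid d$,
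\[
\fg(d/p^k)=p^{-1}\fg(d/p^{k-3})\quad(k\ge3),\qquad\fg(d/p^2)=p^{-1}\quad(p\ne3).
\]
Finally, $|\fg(d/p)|\le2p^{-1/2}$, and $\fg(d/p)=0$ unless $p\equiv1\pmod3$.

Let $p^j$ exactly divide $h$. The exponent $k$ of $p$ in the reduced denominator of $4/(27h^2)$ is $\max(2j-2,0)$ for $p=2$, is $2j+3$ for $p=3$, and is $2j$ for $p\ge5$. So the $p$-factor of $\fg_h$ is $O(p^{-2j/3})$. For $p\ge5$ it equals $1$ when $j=0$ and $1/p$ when $j=1$. Comparison with an Euler product gives
\begin{equation}\label{eqg}
\sum_{h\ge1}|\fg_h|h^{-\eps}<\infty.
\end{equation}

The $p$-factor is nonnegative and depends only on $(p,j)$, with two exceptions. In both, $i\ge0$ is an integer.
\begin{itemize}
\item If $p=3$ and $j=1+3i$, its modulus is at most $3^{-1-2i}$.
\item If $p\equiv1\pmod3$ and $j=2+3i$, its modulus is at most $2p^{-3/2-2i}$.
\end{itemize}
Give the $p$-factor the weight $p^{-j/2}$. Let $u_p$ be the weighted sum of the non-exceptional factors, and let $v_p$ be the weighted sum of the bounds for the exceptional ones. Then
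\[
\mathfrak S\ge2\prod_pu_p-\prod_p(u_p+v_p).
\]
The terms $j=0$ show that $u_3\ge1/3$, and that $u_p\ge1$ for $p\ne3$. Consequently
\[
\frac{v_3}{u_3}\le\frac{3^{-1/2}}{1-3^{-7/2}}<0.6,\qquad\sum_{p\ne3}\frac{v_p}{u_p}\le2.01\sum_{r\ge7}r^{-5/2}<0.1.
\]
Thus $\prod_p(1+v_p/u_p)<1.6\,e^{0.1}<2$, and $\mathfrak S>0$.

\subsection{The additional term}

Let $w$ be real and supported in $[1/2,2]$, with $w^{(j)}\ll_j1$ for all $j$. Representation (B) in \eqref{eqrep} reads
\[
U_h(w)=e(1/8)\sum_{r\ge1}\Big(\frac{3h}{4\sqrt{X_r}}\Big)^{-1/2}w\Big(\frac{X_r}N\Big)e\Big(-\frac{4r^3}{27h^2}\Big)+O(1),\qquad X_r=\Big(\frac{2r}{3h}\Big)^2.
\]
Let $1\le h\le H=N^{1/2-\eps}$. The amplitude is a smooth function of $r$ on the scale $h\sqrt N$, and the exponential has period $27h^2\ll hN^{1/2-\eps}$. By Poisson summation in residue classes, we may replace the sum by $\fg_h$ times the integral of the amplitude, with an error $O(1)$. Since $dr=\frac34hX^{-1/2}\,dX$, this gives
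\[
U_h(w)=e(1/8)\frac{\sqrt{3h}}2\,\fg_hN^{3/4}\int u^{-1/4}w(u)\,du+O(1).
\]
Insert this formula, for $w$ and for a smooth majorant of $|w|$, into \eqref{eqVa}. By \eqref{eqg}, the errors are
\[
\ll\frac NH+\log N+N^{3/4}\bigg(\frac1H\sum_{h\le H}\sqrt h\,|\fg_h|+\sum_{h>H}\frac{|\fg_h|}{\sqrt h}\bigg)\ll N^{1/2+\eps}.
\]
Hence
\begin{equation}\label{eq32}
S_{3/2}(N;w)=\mp\frac{\sqrt6\,\mathfrak S}{4\pi}N^{3/4}\int_0^\infty u^{-1/4}w(u)\,du+O(N^{1/2+\eps}).
\end{equation}

Apply \eqref{eq32} at the scale $2^k$ to the weight $\varpi(u)w_*(2^ku/N)$, whose derivatives are $O(\min(1,N/2^k))$, and sum over $k\ge0$. This shows that \eqref{eq32} also holds for $w=w_*$. For $0<s<1$, the Mellin transform of $(e^u-1)^{-1}-u^{-1}$ is $\Gamma(s)\zeta(s)$. Therefore
\[
\int_0^\infty u^{-1/4}w_*(u)\,du=\nu^{-1}\Gamma(s_0)\zeta(s_0)\chi_m(s_0-1)\ne0.
\]
Proposition \ref{proL} now gives $\Delta_0(x)=Cx^{1-s_0}+O(x^{\tau-\eps})$, where $C$ is the constant in Theorem \ref{th3}. Finally, use \eqref{eqED} with $\sigma=1-s_0$. For $\kappa=3/2$ we have $\sigma+\eta=13/18>2/3=\tau$, and for $\kappa=2/3$ we have $\sigma+\eta=7/12>1/2=\tau$. Theorem \ref{th3} follows.

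\end{document}
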